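\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\outl}{\mathrm{out}}
\newcommand{\inl}{\mathrm{in}}

\begin{document}
\sloppy

\title{The Hypercube Is the Slowest Random Cayley Graph: Wilson's Conjecture via Soft Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuous-time random walk on a group of order $n$ whose $k$ generators are drawn uniformly at random. Wilson conjectured in 1997 that no such walk mixes more slowly than the walk on $\Z_2^d$ with $2^d\ge n$. This was known for nilpotent groups and for $k\gg\log n$. We prove it for all finite groups, for both directed and undirected walks. The comparison holds even inside the cutoff window, where the total variation distance of every group is asymptotically at most the Gaussian profile of the hypercube. The proof is a soft-covering argument in two layers, one for the abelianization and one for the cosets of the commutator subgroup. We also show that, for $k$ proportional to $\log n$, groups with a large commutator subgroup are faster by a constant factor.
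\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} observed that products of a few random elements can spread almost evenly over a finite group. Aldous and Diaconis \cite{AD} asked how long a walk driven by $k$ random elements takes to mix in a group of order $n$. For $k\gg\log n$, Dou and Hildebrand \cite{DH} and Roichman \cite{Roi} obtained an upper bound that holds for every group and is sharp for Abelian groups. For $k$ of order $\log n$ the answer depends on the group. Wilson \cite{Wil} determined it for the hypercube $\Z_2^d$ by universal hashing, and conjectured that the hypercube is the worst case among all groups of order at most $2^d$.

Pak \cite{Pak} gave bounds for all groups in this range, but without the conjectured constant. The closest work to ours is that of Hermon and Olesker-Taylor \cite{HOT}. They proved the conjecture for nilpotent groups, by comparison with an Abelian group built from the lower central series, and found Gaussian profiles for many Abelian groups. We use their formulation of the conjecture. To our knowledge, the general case has remained open.

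Our approach has a parallel in channel synthesis. The soft-covering lemma \cite{Wyner,HV,Cuff} says that a random codebook reproduces a target distribution in total variation once the index carries enough randomness. Satpathy and Cuff \cite{SC} apply it to a layered codebook in a cascade, with a separate rate condition for each layer. Here the index is the word traced by the walk, the codeword is its value in the group, and the target is uniform. The outer layer is the coset of the commutator subgroup, and the inner layer is the position within that coset. Our codewords are far from independent, so the lemmas of \cite{Cuff,SC} do not apply as stated, and we prove a covering bound for each layer.

Several tools are borrowed. Restricting to typical words before taking a second moment is the method of \cite{Wil,HOT}, and generators that occur only once are exploited in \cite{DH}. One of our estimates uses the matrix method of Ahlswede and Winter \cite{AW}, which was applied to random Cayley graphs in \cite{LR,CM}. Another uses the classical character computation for surface words.

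Section II defines the problem and Section III states the result. Section IV explains why a direct second moment gives the wrong time. The proofs are in Sections V and VI. They show that the inner layer is covered with exponential room to spare at the hypercube's mixing time. Section VII uses this room to identify groups that are strictly faster.

\section{Preliminaries and Problem Definition}

\subsection{Notation}

We write $h(p)=-p\ln p-(1-p)\ln(1-p)$, and $\Psi(c)$ for the probability that a standard Gaussian exceeds $c$. The group $G$ has order $n$, commutator subgroup $G'$ and uniform distribution $U$. Representations $\rho$ are unitary and irreducible, with dimension $D=D_\rho$. The standard facts we use about them are in \cite{Serre}. For $f:G\to\mathbb{C}$, put $\hat f(\rho)=\sum_gf(g)\rho(g)$. The Cauchy--Schwarz inequality and Plancherel's formula give
\begin{equation}
\|f\|_1^2\le\sum_\rho D_\rho\|\hat f(\rho)\|_F^2,\qquad\sum_\rho D_\rho^2=n,\label{planch}
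\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm.

\subsection{Problem-Specific Definitions}

Fix $\beta\in[0,1]$. The undirected walk corresponds to $\beta=1/2$ and the directed walk to $\beta=1$.

\begin{definition}
The \emph{random word} $W$ at time $t$ has a Poisson$(t)$ number of independent letters. Each letter is a uniform index in $\{1,\ldots,k\}$, with an independent exponent equal to $+1$ with probability $\beta$ and $-1$ otherwise. For $z\in G^k$, the element $W(z)$ is obtained by substituting $z_i$ for the index $i$.
\end{definition}

Thus $W(z)$ is the position at time $t$ of the rate-one walk with generators $z$, started at the identity. Throughout, $Z=(Z_1,\ldots,Z_k)$ is uniform on $G^k$ and independent of $W$.

\begin{definition}
If $P$ is the law of $W(z)$, then $\TV_{G,z}(t)=\frac12\|P-U\|_1$. This is nonincreasing in $t$. The \emph{mixing time} is $\tmix(G,z;\epsilon)=\inf\{t:\TV_{G,z}(t)\le\epsilon\}$.
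\end{definition}

\begin{definition}
A sequence of pairs $(G,k)$ is \emph{admissible} if $n\to\infty$, $k-\log_2n\to\infty$ and $\ln k=o(\ln n)$.
\end{definition}

Put $\lambda=t/k$. The numbers $N_1,\ldots,N_k$ of occurrences of the indices in $W$ are independent Poisson$(\lambda)$ variables. We use the following functions of $\lambda$:
\begin{align*}
\delta&=e^{-2\lambda},&p&=\tfrac12(1-\delta),&q&=\lambda e^{-\lambda},\\
L&=\ln\tfrac{1-p}{p},&\sigma^2&=kp(1-p),&\Delta&=kh(p)-\ln n.
\end{align*}
The counts $S=|\{i:N_i\text{ is odd}\}|$ and $R=|\{i:N_i=1\}|$ are binomial with means $kp$ and $kq$.

\begin{definition}
Let $\lambda_*$ be the solution of $\Delta=0$, and let a star denote evaluation at $\lambda_*$. The \emph{entropic time} and the \emph{window} are
\begin{equation}
T=k\lambda_*,\qquad\omega=\frac{\sigma_*}{\delta_*}=\frac12\sqrt{k(e^{4\lambda_*}-1)}.
\end{equation}
\end{definition}

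\section{Main Result}

\begin{theorem}\label{main}
Along any admissible sequence, $\omega=o(T)$, and the following hold for each fixed $c\in\mathbb{R}$.

(a) For every $\eta>0$,
\begin{equation}
\Pr\big(\TV_{G,Z}(T+c\omega)\le\Psi(c)+\eta\big)\to1.
\end{equation}

(b) If $H=\Z_2^d$ with $2^d\ge n$, then
\begin{equation}
\min_{z\in H^k}\TV_{H,z}(T+c\omega)\ge\Psi(c)-o(1).
\end{equation}
\end{theorem}

\begin{corollary}[Wilson's conjecture]
In the same setting, fix $\epsilon,\epsilon'\in(0,1)$. With probability tending to one over $Z$, every $z\in H^k$ satisfies
\begin{align}
\tmix(G,Z;\epsilon)&\le(1+o(1))\,\tmix(H,z;\epsilon'),\label{conj}\\
\tmix(G,Z;\epsilon)&\le\tmix(H,z;\epsilon)+o(\omega).\label{fine}
\end{align}
\end{corollary}

\begin{IEEEproof}
By monotonicity in $t$, part (a) gives $\tmix(G,Z;\epsilon)\le T+(\Psi^{-1}(\epsilon)+o(1))\omega$ with probability tending to one. Part (b) gives $\tmix(H,z;\epsilon')\ge T+(\Psi^{-1}(\epsilon')-o(1))\omega$. Both claims follow, since $\omega=o(T)$.
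\end{IEEEproof}

The conjecture is \eqref{conj}, and \eqref{fine} is a refinement of it.

\section{Observations and Examples}

On the hypercube, the endpoint depends on the word only through the parities of $N_1,\ldots,N_k$. These have entropy $kh(p)$, which reaches $\ln n$ at time $T$. The theorem says that this much time suffices in every group. Taking $G=H$ shows that the bound is attained.

If $k\gg\ln n$, then $T\sim\ln n/\ln(k/\ln n)$, in agreement with \cite{DH,Roi}. If $k\sim\log_2n$, then $T\sim\frac k4\ln\frac{k}{k-\log_2n}$. Between these extremes, $T$ is proportional to $k$.

\subsection{Twice the Minimum Number of Generators}

Let $n=2^d$ and $k=2d$. Then $p_*\approx0.110$ and $T\approx0.124k$. On the other hand, the characters of $\Z_2^d$ give
\begin{equation}
\E\Big[n\sum_g(P(g)-U(g))^2\Big]=(n-1)\Big(\frac{1+\delta^2}{2}\Big)^k,
\end{equation}
which becomes small only at time about $0.220k$. So an unrestricted second moment cannot reach $T$ even for the hypercube, and atypical words must be discarded. We know how to use the parity count $S$ for this purpose only in commuting representations. This is why we split the problem into layers.

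\section{Converse}

The argument for part (b) is the usual entropy bound \cite{Wil,HOT}. We include it together with the estimates needed later.

\subsection{Estimates in the Window}

\begin{lemma}\label{window}
Along an admissible sequence, $T\to\infty$ and $\omega=o(T)$. At time $t=T+c\omega$,
\begin{equation}
\sigma\to\infty,\qquad\sigma L\to\infty,\qquad\Delta=(c+o(1))\sigma L.
\end{equation}
\end{lemma}

\begin{IEEEproof}
If $\lambda_*>1$, then $T>k$. Otherwise $p_*\le\lambda_*\le1$ and $h(p)\le p\ln(e/p)$ give $\ln n\le T\ln(ek/T)\le T\ln k+1$. Hence $T\to\infty$. Since $\ln2-h(p)\le\delta^2$, we also have $k\delta_*^2\ge k\ln2-\ln n\to\infty$.

For $\lambda_*\le1$ we have $\omega/k=O(\lambda_*/\sqrt T)$. For $\lambda_*>1$ we have $\omega/k=O((k\delta_*^2)^{-1/2})$. Thus $\omega/k=o(\min\{\lambda_*,1\})$, and in particular $\omega=o(T)$.

Note that $L\ge2\delta$ and $dL/d\lambda=-4\delta/(1-\delta^2)$. The logarithmic derivatives of $p$, $1-p$, $\delta$ and $L$ are therefore all $O(1+1/\lambda)$. Each of these functions changes by a factor $1+o(1)$ between times $T$ and $t$. As $d\Delta/dt=\delta L$, we obtain $\Delta=(c+o(1))\omega\delta_*L_*=(c+o(1))\sigma L$. Finally, $\sigma^2$ and $\sigma^2L^2$ are both at least a constant times $\min\{T,k\delta_*^2\}$.
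\end{IEEEproof}

\subsection{Counting Parity Vectors}

Fix $c'>c$. A given parity vector of weight $s$ has probability $\exp(-kh(p)-L(s-kp))$. The number of vectors with $s\le kp-c'\sigma$ is therefore at most
\begin{equation}
e^{kh(p)-c'\sigma L}=ne^{\Delta-c'\sigma L}=o(n).
\end{equation}
By the central limit theorem, their total probability tends to $\Psi(c')$. For any $z\in H^k$ they determine $o(|H|)$ endpoints, so $\TV_{H,z}(t)\ge\Psi(c')-o(1)$ uniformly in $z$. Letting $c'\downarrow c$ proves part (b).

\section{Achievability}

Lemmas \ref{layers}--\ref{short} are not asymptotic. They hold for every $G$, $k$ and $t>0$.

\subsection{Soft Covering in Two Layers}

Let $\Pi_0$ average a function over $G$, and let $\Pi_1$ average it over each coset of $G'$. For a set $\cE$ of words, put $P_\cE(g)=\Pr(W\in\cE,W(Z)=g\mid Z)$. The errors in the outer and inner layers are
\begin{align*}
\outl(\cE)&=\|(\Pi_1-\Pi_0)P_\cE\|_1,\\
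\inl(\cE)&=\|(I-\Pi_1)P_\cE\|_1.
\end{align*}
Let $\Omega$ be the set of all words, and write $P=P_\Omega$. Let $W'$ be an independent copy of $W$, with counts $N_i'$. Define
\begin{align}
\tau_\rho(v,v')&=\tfrac1D\,\E_Z\tr\rho\big(v(Z)v'(Z)^{-1}\big),\\
\Theta_\rho(\cE)&=\E\big[1_\cE(W)1_\cE(W')\tau_\rho(W,W')\big].
\end{align}
Expanding the square shows that $\Theta_\rho(\cE)=\frac1D\E\|\hat P_\cE(\rho)\|_F^2$.

\begin{lemma}\label{layers}
For every set $\cE$ of words,
\begin{multline}
2\TV_{G,Z}(t)\le2\Pr(W\notin\cE)+\outl(\cE)\\
+\min\{\inl(\cE),\inl(\Omega)\}.\label{split}
\end{multline}
Moreover,
\begin{align}
\E[\outl(\cE)^2]&\le|G/G'|\max_{D_\chi=1,\ \chi\ne1}\Theta_\chi(\cE),\label{outb}\\
\E[\inl(\cE)^2]&\le n\max_{D_\rho\ge2}\Theta_\rho(\cE),\label{inb}
\end{align}
where an empty maximum is zero.
\end{lemma}

\begin{IEEEproof}
Both $\Pi_0$ and $\Pi_1$ are contractions in $\ell^1$, and $\|P-P_\cE\|_1=\Pr(W\notin\cE)$. The function $P-U-(\Pi_1-\Pi_0)P_\cE$ equals each of
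\begin{gather*}
(I-\Pi_0)(P-P_\cE)+(I-\Pi_1)P_\cE,\\
(\Pi_1-\Pi_0)(P-P_\cE)+(I-\Pi_1)P.
\end{gather*}
This gives \eqref{split}. The operator $\Pi_0$ keeps only the trivial Fourier coefficient. The operator $\Pi_1$ keeps exactly the coefficients at the $|G/G'|$ representations of dimension one. Now apply \eqref{planch}.
\end{IEEEproof}

\subsection{The Outer Layer}

\begin{lemma}\label{outer}
Let $\chi\ne1$ have dimension one, and let $a\in\mathbb{R}$. If $S\ge kp-a$ on $\cE$, then $\Theta_\chi(\cE)\le e^{aL-kh(p)}$.
\end{lemma}

\begin{IEEEproof}
Each $\tau_\chi(v,v')$ is a product of means of powers of $\chi$, so it equals $0$ or $1$. We may therefore replace $1_\cE$ by its upper bound $r^{S-kp+a}$, where $r=e^{L/2}>1$. Independence across the generators gives
\begin{equation}
\Theta_\chi(\cE)\le r^{2a-2kp}\Big(e^{-2\lambda}\,\E|\cosh\lambda\zeta+r\sinh\lambda\zeta|^2\Big)^k,\label{tilt}
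\end{equation}
where $\zeta=\beta\chi(Z_1)+(1-\beta)\overline{\chi(Z_1)}$. Write $\zeta=x+iy$, so that $\E x=0$ and $y^2\le1-x^2$.

Put $b_\pm=(1\pm r)/2$ and $b=-b_+b_->0$. The squared modulus in \eqref{tilt} equals $b_+^2e^{2\lambda x}+b_-^2e^{-2\lambda x}-2b\cos2\lambda y$. This is at most
\begin{equation*}
f(x)=b_+^2e^{2\lambda x}+b_-^2e^{-2\lambda x}-2b+4b\lambda^2(1-x^2).
\end{equation*}
The function $f$ is convex, because $b_+^2e^{2\lambda x}+b_-^2e^{-2\lambda x}\ge2b$. Hence
\begin{equation*}
\E f(x)\le\tfrac12\big(f(1)+f(-1)\big)=\cosh^2\lambda+r^2\sinh^2\lambda.
\end{equation*}
Multiplying by $e^{-2\lambda}$ gives $(1-p)^2+r^2p^2=1-p$. The claim follows from $(1-p)r^{-2p}=e^{-h(p)}$.
\end{IEEEproof}

\subsection{The Inner Layer at Long Times}

We use three known inequalities. The first is the Golden--Thompson inequality $\tr e^{X+Y}\le\tr e^Xe^Y$ for Hermitian $X,Y$ \cite{Bhatia}. The second is $\|e^X\|_F^2\le\tr e^{X+X^*}$ for every square matrix $X$ \cite{Bern}. The third is Bennett's bound \cite{Benn}: if $\xi\le1$, $\E\xi=0$ and $\E\xi^2\le v$, then for $s\ge0$,
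\begin{equation}
\E e^{s\xi}\le\frac{ve^s+e^{-sv}}{1+v}.\label{bennett}
\end{equation}

\begin{lemma}\label{long}
If $D_\rho\ge2$ and $\lambda\ge1/2$, then $\Theta_\rho(\Omega)\le e^{-kh(p)-k/200}$.
\end{lemma}

\begin{IEEEproof}
Let $B_i=\beta\rho(Z_i)+(1-\beta)\rho(Z_i)^*$ and $A_i=\frac12(\rho(Z_i)+\rho(Z_i)^*)$. Then $\hat P(\rho)=\exp(\lambda\sum_i(B_i-I))$ and $B_i+B_i^*=2A_i$. Hence
\begin{equation*}
\|\hat P(\rho)\|_F^2\le e^{-2\lambda k}\tr\exp\Big(2\lambda\sum_iA_i\Big).
\end{equation*}
The law of $Z_i$ is invariant under conjugation, so Schur's lemma gives $\E e^{2\lambda A_i}=\mu I$ for a scalar $\mu$. Removing one $A_i$ at a time by Golden--Thompson yields $\Theta_\rho(\Omega)\le(\delta\mu)^k$.

Let $\xi$ be a uniformly chosen eigenvalue of $A_1$, so that $\mu=\E e^{2\lambda\xi}$. We have $|\xi|\le1$ and $\E\xi=0$. The Frobenius--Schur indicator $\nu=\E\tr\rho(Z_1^2)$ lies in $\{-1,0,1\}$, so
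\begin{equation*}
\E\xi^2=\tfrac12(1+\nu/D)\le\tfrac34.
\end{equation*}
Now \eqref{bennett} gives $\delta\mu\le\frac37+\frac47\delta^{7/4}$.

Pinsker's inequality gives $\ln2-h(p)\ge\delta^2/2$, and hence $e^{-h(p)}\ge\frac12+\frac14\delta^2$. The function $\frac47\delta^{7/4}-\frac14\delta^2$ increases on $[0,1]$. Its value at $\delta=1/e$ is less than $0.066$, which is less than $\frac1{14}-\frac1{200}$. Since $\delta\le1/e$, we conclude that
\begin{equation*}
\delta\mu\le e^{-h(p)}-\tfrac1{200}\le e^{-h(p)-1/200}.
\end{equation*}
\end{IEEEproof}

\subsection{The Inner Layer at Short Times}

For small $\lambda$, most generators that occur in a word occur once. Their random order supplies the gain we need. Call $i$ \emph{special} if $N_i=N_i'=1$, and let $m$ be the number of special indices.

\begin{lemma}\label{order}
Let $D_\rho\ge2$. If $N_i+N_i'=1$ for some $i$, then $\tau_\rho(W,W')=0$. In all cases,
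\begin{equation}
\E\big[\,|\tau_\rho(W,W')|\;\big|\;(N_i,N_i')_{i\le k}\big]\le2k\,2^{-m}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The first claim holds because $\E\rho(Z_i)=0$. Since $|\tau_\rho|\le1$, we may assume $m\ge1$ for the second.

Fix the two words and the generators that are not special. After a cyclic rotation, the trace defining $\tau_\rho$ has the form
\begin{equation}
\tr(M_1C_1M_2C_2\cdots M_{2m}C_{2m}).\label{trace}
\end{equation}
Here $M_1,\ldots,M_m$ are the special factors $\rho(Z_i)^{\pm1}$ of $W$, and $M_{m+1},\ldots,M_{2m}$ are those of $W'^{-1}$. The $C_j$ are fixed unitary matrices.

Expand \eqref{trace} in matrix entries. Each of the two factors belonging to a special $i$ contributes an entry $\rho_{ab}(Z_i)$ or its conjugate. Call $a$ the row index and $b$ the column index of that factor. Schur orthogonality gives
\begin{equation*}
\E\rho_{ab}\overline{\rho_{a'b'}}=\tfrac1D1_{a=a'}1_{b=b'}.
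\end{equation*}
It also gives $\E\rho_{ab}\rho_{a'b'}=0$ unless $\rho=J\bar\rho J^*$ for a unitary $J$, in which case
\begin{equation*}
\E\rho_{ab}\rho_{a'b'}=\tfrac1DJ_{a'a}\overline{J_{b'b}}.
\end{equation*}
So averaging over $Z_i$ either gives zero, or gives a factor $1/D$ and links the two row indices, and likewise the two column indices, through unitary matrices.

Form a multigraph with vertices $(i,\mathrm{row})$ and $(i,\mathrm{col})$ for each special $i$. Edge $j$ joins the vertex of the right index of $M_j$ to the vertex of the left index of $M_{j+1}$, where $M_{2m+1}=M_1$. Every vertex has degree two, so the graph is a union of $F$ cycles. The number $F$ depends only on the words. Summing the indices around a cycle gives the trace of a unitary matrix, whose modulus is at most $D$. Consequently,
\begin{equation}
|\tau_\rho(W,W')|\le D^{F-m-1}.\label{faces}
\end{equation}

Now condition on the counts, on $W$, and on everything about $W'$ except the order of its $m$ signed special letters. This order is uniform. Edges $1,\ldots,m-1$ are fixed and form a matching. Reveal $M_{m+1},M_{m+2},\ldots$ in turn, adding edge $m+j$ when $M_{m+j+1}$ is revealed, for $1\le j<m$. This edge starts at a known endpoint of a path, and it closes a cycle only if it reaches the other endpoint. That vertex belongs to a single generator, while $m-j$ letters remain. The conditional probability of closing a cycle is thus at most $1/(m-j)$.

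The remaining edges $m$ and $2m$ close at most two more cycles. Therefore $F\le m+1$, and
\begin{equation*}
\E\,2^F\le4\prod_{j=1}^{m-1}\Big(1+\frac1{m-j}\Big)=4m.
\end{equation*}
The exponent in \eqref{faces} is nonpositive, so we may replace $D$ by $2$. Averaging gives the bound $2m2^{-m}\le2k2^{-m}$.
\end{IEEEproof}

\begin{lemma}\label{short}
Let $D_\rho\ge2$, $\lambda<1/2$ and $a\in\mathbb{R}$, and put $L'=\ln(2(1-q)/q)$. If $R\ge kq-a$ on $\cE$, then
\begin{equation}
\Theta_\rho(\cE)\le2k\,e^{aL'-kh(p)-kq/50}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $u=e^{L'/2}>1$ and $q_2=\Pr(N_1\ge2)$. Replace $\tau_\rho$ by its modulus and $1_\cE$ by $u^{R-kq+a}$, and apply Lemma \ref{order}. The resulting expectation factors over the generators. A pair $(N_i,N_i')$ has weight $1$ if neither count is one. If exactly one count is one, the weight is $0$ when the other is zero and $u$ otherwise. If both counts are one, the weight is $u^2/2$. Hence $\Theta_\rho(\cE)\le2ku^{2a}\phi^k$, where
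\begin{align*}
\phi&=u^{-2q}\big((1-q)^2+\tfrac12u^2q^2+2uqq_2\big)\\
&=e^{-h(q)}2^{-q}\Big(1+2q_2\sqrt{2q/(1-q)}\Big).
\end{align*}
For $\lambda<1/2$ we have $q<1/3$, and
\begin{align}
q_2&=q(e^\lambda-1-\lambda)/\lambda\le0.3q,\nonumber\\
0\le p-q&=q\big(\lambda^{-1}\sinh\lambda-1\big)\le q\lambda^2/5.\label{pq}
\end{align}
By concavity of $h$,
\begin{align*}
h(p)-h(q)&\le(p-q)\ln\tfrac1q\le\tfrac q5\big(\lambda^3+\lambda^2\ln\tfrac1\lambda\big)\\
&\le\tfrac q5\big(\tfrac18+\tfrac1{2e}\big)\le0.07q.
\end{align*}
It follows that $\ln\phi\le-h(p)+(0.07+0.6-\ln2)q\le-h(p)-q/50$.
\end{IEEEproof}

\subsection{Mixing at the Entropic Time}

We now prove part (a). Let $t=T+c\omega$ and fix $c'<c$. By passing to subsequences, we may assume that $\lambda\ge1/2$ throughout or that $\lambda<1/2$ throughout. In both cases $\cE$ will be a subset of
\begin{equation*}
\cE_0=\{S\ge kp-c'\sigma\},
\end{equation*}
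and $\Pr(W\notin\cE_0)\to\Psi(c')$ by the central limit theorem. Lemmas \ref{window} and \ref{outer}, together with \eqref{outb}, give
\begin{equation}
\E[\outl(\cE)^2]\le e^{c'\sigma L-\Delta}\to0.
\end{equation}

Suppose that $\lambda\ge1/2$, and take $\cE=\cE_0$. Here $L$ is bounded, so $|\Delta|=O(\sqrt k)$. Lemma \ref{long} and \eqref{inb} give
\begin{equation}
\E[\inl(\Omega)^2]\le e^{-\Delta-k/200}\to0.
\end{equation}

Suppose that $\lambda<1/2$, and take
\begin{equation*}
\cE=\cE_0\cap\{S-R\le k(p-q)+\lambda t^{3/4}\}.
\end{equation*}
The variable $S-R$ is binomial with mean $k(p-q)$. By \eqref{pq}, its variance is at most $\lambda^2t$. Chebyshev's inequality shows that the added condition fails with probability at most $t^{-1/2}$, which tends to zero. On $\cE$ we have $R\ge kq-a$ with $a=c'\sigma+\lambda t^{3/4}$.

In this range $L$ is bounded away from zero, and both $L'$ and $\ln(1/\lambda)$ equal $L+O(1)$. Also $\lambda L=O(1)$, $\sigma\le\sqrt t$ and $kq\ge t/2$. Therefore
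\begin{align*}
aL'&=c'\sigma L+O(t^{3/4}),\\
\ln(2k)&=\ln(2t)+\ln(1/\lambda)=o(t)+o(\sigma L).
\end{align*}
Lemma \ref{short} and \eqref{inb} now give
\begin{equation*}
\E[\inl(\cE)^2]\le e^{-(c-c'-o(1))\sigma L-(1/100-o(1))t}\to0.
\end{equation*}

In either case, \eqref{split} bounds $\TV_{G,Z}(t)$ by $\Psi(c')+o(1)$ plus a nonnegative random variable whose mean tends to zero. Applying Markov's inequality with $c'$ close to $c$ proves part (a). This completes the proof of Theorem \ref{main}.\hfill$\blacksquare$

\subsection{Comment on Achievability}

The two layers draw on different features of the word. The outer layer uses parities, and Lemma \ref{outer} has no room to spare for characters of order two. The inner layer uses only that $D\ge2$, through the variance $3/4$ in Lemma \ref{long} and the factor $2^{-m}$ in Lemma \ref{order}. No structure theory of $G$ is needed.

\section{Extensions}

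\subsection{Groups with a Large Commutator Subgroup}

\begin{proposition}
Suppose that $n\to\infty$, $k/\log_2n\to\alpha\in(1,\infty)$ and $|G/G'|\le n^{1-\eta}$ for a fixed $\eta>0$. There is $\eta'>0$, depending only on $\alpha$ and $\eta$, such that $\E\,\TV_{G,Z}((1-\eta')T)\to0$.
\end{proposition}

\begin{IEEEproof}
Let $h_0=(\ln2)/\alpha$. Then $\lambda_*$ tends to the point $\lambda_0\in(0,\infty)$ at which $h(p)=h_0$. Choose a constant $\lambda<\lambda_0$ so close to $\lambda_0$ that
\begin{equation*}
h(p)>(1-\eta)h_0,\qquad h(p)+\min\{\tfrac q{50},\tfrac1{200}\}>h_0.
\end{equation*}
The set $\cE=\{S\ge kp-k^{2/3},\ R\ge kq-k^{2/3}\}$ has probability tending to one. By \eqref{outb} and Lemma \ref{outer}, the outer error is exponentially small in mean square. By \eqref{inb} and Lemma \ref{long} or \ref{short}, so is the smaller of the two inner errors in \eqref{split}. The walk has therefore mixed by time $k\lambda$, and we may take $\eta'=\frac12(1-\lambda/\lambda_0)$.
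\end{IEEEproof}

In this regime, a group can be as slow as the hypercube only if its abelianization has order $n^{1-o(1)}$.

\subsection{Remaining Questions}

Theorem \ref{main} identifies the worst case over all groups. It does not locate the mixing time of a given nonabelian group, or show that each group has a cutoff. We have also treated only continuous time. Lemmas \ref{outer} and \ref{short} use the independence of the Poisson counts, and Lemma \ref{long} uses the exponential form of the heat kernel, so a discrete-time profile would need a further argument.

\end{document}
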